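\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{Cosmological and Black Hole Solutions in Massive Gravity and Bi-gravity: Perturbations to All Orders and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-linear perturbations of the non-diagonal spherically symmetric solutions of massive gravity and bi-gravity with $\beta_2^2=\beta_1\beta_3$, which are known to obey the Einstein equations up to second order. We show that, to all orders, a field redefinition turns the action into that of general relativity for each dynamical metric plus three auxiliary fields. The additional gauge symmetry of the linear theory therefore persists to all orders. The reduction to the Einstein equations also holds to all orders around a family of Kerr black holes. We then go beyond perturbation theory. An exact solution at a small distance $\epsilon$ from a spherical background either solves the Einstein equations or contains frequencies of at least order $1/\epsilon$. This scale is attained by linear modes. Arbitrarily near a subfamily of the Schwarzschild(-de Sitter) backgrounds we construct exact stationary solutions that have non-Einstein modes with unbounded growth rates. No order of perturbation theory around the spherical solution detects this instability.
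\end{abstract}

\section{Introduction}

A mass for the graviton was first described by Fierz and Pauli~\cite{FP}, and generic non-linear completions of their theory propagate a ghost~\cite{BD}. The potential of de Rham, Gabadadze and Tolley (dRGT)~\cite{dRGT} avoids this ghost~\cite{HR1}. It continues to do so when the fiducial metric is made dynamical, which gives bi-gravity~\cite{HR2}.

Many solutions of these theories have the same metric as a solution of general relativity (GR). Their viability depends on their perturbations, and linear theory can be misleading. For example, the open self-accelerating universe has an instability that appears only after the background is slightly deformed~\cite{DGM}. Much attention has been paid to the one-parameter family of theories with $\beta_2^2=\beta_1\beta_3$, often written $\beta=\alpha^2$. It admits cosmological~\cite{CV,KSYY12} and black hole~\cite{Nieu,Bere} solutions in which the two metrics are not simultaneously diagonal. Such solutions appear as a degenerate case in the algebraic classification of ref.~\cite{Kocic}.

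Berezhiani et al.~\cite{Bere} found that the helicity-0 and helicity-1 modes have no kinetic terms on their black holes in the decoupling limit. They noted that this means infinitely strong coupling unless the modes are non-dynamical to all orders. Kodama and Arraut~\cite{KA} showed that linear perturbations of Schwarzschild-de Sitter spacetime obey the Einstein equations and contain one arbitrary function. Kobayashi, Siino, Yamaguchi and Yoshida~\cite{KSYY} extended this to bi-gravity, to the whole spherically symmetric class, and to second order. They concluded that the class avoids the non-linear instabilities of other branches. They also asked whether there is an additional non-linear symmetry, and what happens without spherical symmetry. To our knowledge theirs is the strongest result on this class. Results for generic parameters, such as the Kerr solution of ref.~\cite{BF} and the mode stability shown in ref.~\cite{BBP}, concern a different branch.

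In this article we obtain four results.
\begin{itemize}
\item[(I)] Around the spherical backgrounds of ref.~\cite{KSYY}, the theory is equivalent to GR to all orders, at the level of the action. The additional symmetry exists to all orders.
\item[(II)] Exact solutions near these backgrounds obey an inequality that forbids any departure from the Einstein equations at low frequency. In two large classes it forces the Einstein equations to hold exactly.
\item[(III)] The reduction to the Einstein equations holds to all orders around a family of Kerr backgrounds.
\item[(IV)] The reduction fails, already at linear order, on exact solutions arbitrarily close to some of the spherical ones. These solutions are unstable with unbounded growth rates.
\end{itemize}

Several of our tools are borrowed. The use of the Bianchi identity on each sphere comes from refs.~\cite{KA,KSYY}. The determinant form of the potential is the two-metric case of the interaction in ref.~\cite{HS}. Testing non-linear stability by linearizing around a nearby exact solution is the strategy of ref.~\cite{DGM}. The constraint we solve is a version of the equilibrium equation for a convex membrane~\cite{Vekua}, and it reduces to a scattering problem of Zakharov-Shabat type~\cite{ZS}.

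The paper proceeds as follows. Section~2 recalls the theory and section~3 describes the backgrounds. Result (I) is derived in section~4, result (II) in section~5, and results (III) and (IV) in section~6. We conclude in section~7. Three appendices contain the calculations for section~6.

\section{Review of bi-gravity}

We follow the conventions of ref.~\cite{KSYY}. The metrics $g_{\mu\nu}$ and $f_{\mu\nu}$ have Planck masses $M_{\rm pl}$ and $\kappa M_{\rm pl}$, and each may couple to its own matter. They interact through
\begin{equation}
S_{\rm mass}=M_{\rm pl}^2m^2\int d^4x\sqrt{-g}\,\sum_{i=0}^4\beta_ie_i(\gamma),\qquad \gamma=\sqrt{g^{-1}f},
\end{equation}
where $e_i$ are the elementary symmetric polynomials. In massive gravity $f_{\mu\nu}$ is fixed up to diffeomorphisms and its equation is dropped. We assume that $\det\gamma>0$ and that no two eigenvalues of $\gamma$ add up to zero, as is true of the principal root. Then $\gamma$ depends analytically on the metrics and $g_{\mu\rho}\gamma^\rho{}_\nu$ is symmetric.

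In terms of the dRGT couplings, the family of interest is $\alpha_4=1+\alpha_3+\alpha_3^2$. We take $\alpha_3\neq-1,-2$ and define
\begin{equation}
A=\frac{2+\alpha_3}{1+\alpha_3},\qquad \tilde m^2=\frac{m^2}{(A-1)^2},\qquad N=\gamma-A,\qquad P=\adj N ,
\end{equation}
where $\adj$ denotes the adjugate matrix. On this family $m^2(\beta_1,\beta_2,\beta_3)=\tilde m^2(-A^2,A,-1)$. Since $\det N=A^4-A^3e_1+A^2e_2-Ae_3+e_4$, the full action is
\begin{equation}
S=S_{\rm GR}[g]+S_{\rm GR}[f]+\frac{M_{\rm pl}^2\tilde m^2}{A}\int d^4x\sqrt{-g}\,\det N .\label{action}
\end{equation}
Each $S_{\rm GR}$ contains an Einstein-Hilbert term, matter, and a cosmological constant $\Lambda_g$ or $\Lambda_f$ that absorbs the remaining parts of $\beta_0$ and $\beta_4$. These are the effective cosmological constants of ref.~\cite{KSYY}.

Using $\gamma P-\det N=AP$, we find the equations of motion
\begin{align}
G[g]^\mu{}_\nu+\Lambda_g\delta^\mu_\nu+\tilde m^2P^\mu{}_\nu&=\frac{T_{(g)}{}^\mu{}_\nu}{M_{\rm pl}^2},\label{eomg}\\
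G[f]^\mu{}_\nu+\Lambda_f\delta^\mu_\nu-\frac{\tilde m^2(\gamma P)^\mu{}_\nu}{\kappa^2A\det\gamma}&=\frac{T_{(f)}{}^\mu{}_\nu}{\kappa^2M_{\rm pl}^2}.\label{eomf}
\end{align}
Thus $P$ measures the departure from GR in both sectors. It vanishes exactly when $N$ has rank at most two. The Bianchi identity and the conservation of matter give
\begin{equation}
\nabla_\mu P^{\mu\nu}=0,\label{bianchi}
\end{equation}
where indices are moved with $g_{\mu\nu}$.

\section{Rank-two background solutions}

We consider solutions $(\bar g,\bar f)$ on which $\bar N$ has rank two and a spacelike kernel $D$. Then $\bar N$ is invertible on the orthogonal complement $D^\perp$, and
\begin{equation}
C=\tilde m^2\det(\bar N|_{D^\perp})\neq0 .
\end{equation}
Because $\bar f-A^2\bar g=\bar g(\bar\gamma+A)\bar N$, the plane $D$ is also the kernel of $\bar f-A^2\bar g$.

The backgrounds of ref.~\cite{KSYY} are the spherically symmetric members of this class,
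\begin{equation}
\bar g=\bar g_{IJ}dx^Idx^J+R^2d\Omega^2,\qquad \bar f=\bar f_{IJ}dx^Idx^J+A^2R^2d\Omega^2,\label{sph}
\end{equation}
with $x^I=(t,r)$. Here $D$ is tangent to the spheres and $C$ is the function denoted by the same letter there. The class contains cosmological, stellar and black hole solutions.

On any rank-two background we define, for a vector field $\xi$,
\begin{equation}
\K\xi=\tfrac12(\Lie_\xi\bar g)|_D=\tfrac{1}{2A^2}(\Lie_\xi\bar f)|_D .\label{K}
\end{equation}
The two expressions agree. Indeed, if a symmetric tensor annihilates $D$, its Lie derivative vanishes when both arguments lie in $D$.

Next we derive an exact expression for $P$ near the background. Take a frame with $E_I\in D^\perp$ and $E_a\in D$, and let $N_\perp$ be the invertible block $(N_{IJ})$ of $N_{\mu\nu}$. Define
\begin{equation}
v^I_a=-(N_\perp^{-1})^{IJ}N_{Ja},\qquad e_a=E_a+v^I_aE_I,\qquad S_{ab}=N_{\mu\nu}e_a^\mu e_b^\nu .
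\end{equation}
In the frame $(E_I,e_a)$ the tensor $N_{\mu\nu}$ is block diagonal, and this change of frame has unit determinant. Hence $\det N=\det N_\perp\det S/\det g$, and
\begin{equation}
P^{\mu\nu}=\sigma^{ab}e_a^\mu e_b^\nu+\frac{\det S}{\det g}(\adj N_\perp)^{IJ}E_I^\mu E_J^\nu,\qquad
\sigma^{ab}=\frac{\det N_\perp}{\det g}(\adj S)^{ab}.\label{P}
\end{equation}
So $P=0$, $S=0$ and $\sigma=0$ are equivalent, and the second term of $P$ is quadratic in $\sigma$. Both $v$ and $S$ vanish on the background. Linearizing $f-A^2g=g(N^2+2AN)$ gives
\begin{equation}
2A\,\delta S=(\delta f-A^2\delta g)|_D,\qquad \tilde m^2\delta P=C\adj\delta S .\label{lin}
\end{equation}

We call a smooth symmetric tensor $\sigma^{\mu\nu}$ a \emph{self-stress} if it is tangent to $D$ and satisfies $\bar\nabla_\mu\sigma^{\mu\nu}=0$. Equivalently,
\begin{equation}
\int d^4x\sqrt{-\bar g}\,\sigma^{ab}(\K\xi)_{ab}=0\label{weak}
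\end{equation}
for every $\xi$ of compact support.

Consider now a solution given as a formal power series in a parameter $\epsilon$, with smooth coefficients. Suppose that $S$ first becomes non-zero at order $\epsilon^n$, with $n\geq1$. By eq.~\eqref{P}, $P=\epsilon^n\sigma^{(n)}+O(\epsilon^{n+1})$ with $\sigma^{(n)}\neq0$ tangent to $D$. By eq.~\eqref{bianchi}, $\sigma^{(n)}$ is a self-stress. This proves a criterion that needs no symmetry: \emph{if a rank-two background has no non-zero self-stress, its perturbations obey the Einstein equations to all orders.}

\section{Perturbations to all orders}

For the spherical backgrounds we can prove a stronger statement. We work on $U\times S^2$, where $U$ is a region of the $(t,r)$ plane on which $C\neq0$ and $dR\neq0$. Perturbations are smooth on each sphere, and no boundary conditions are imposed in $t$ or $r$.

Let $\hat g_{ab}$ and $\hat\nabla$ be the metric and connection of the unit sphere. With $\xi_b=\hat g_{bc}\xi^c$, eq.~\eqref{K} becomes
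\begin{equation}
(\K\xi)_{ab}=R^2\hat\nabla_{(a}\xi_{b)}+R\,\xi^I\partial_IR\,\hat g_{ab}.\label{Ksph}
\end{equation}
The trace-free part of $\hat\nabla_{(a}\xi_{b)}$ is the conformal Killing operator. It maps normalized vector harmonics of degree $l$ to normalized trace-free tensor harmonics with the factor $\sqrt{(l-1)(l+2)/2}$. The latter exist for $l\geq2$ and are complete. The operator is therefore onto, has a right inverse that gains one derivative, and has the six $l=1$ harmonics as its kernel.

Since $dR\neq0$, the trace of eq.~\eqref{Ksph} can be adjusted algebraically through $\xi^I$. Hence $\K$ has a right inverse $\mathcal R$, which acts on each sphere separately and preserves smoothness. The kernel of $\K$ consists of an arbitrary function of all four coordinates, namely the component of $\xi^I$ tangent to the curves $R={\rm const}$, and six functions of $(t,r)$. This is the additional gauge freedom found in refs.~\cite{KA,KSYY}.

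We introduce St\"uckelberg fields $\pi^\mu$ by writing $f=\exp(\Lie_\pi)\hat f$, and we transform the matter coupled to $f$ in the same way. In massive gravity $\hat f=\bar f$. In bi-gravity $\hat f$ is dynamical and $\pi$ is redundant. In both cases only the last term of eq.~\eqref{action} depends on $\pi$. Define
\begin{equation}
\Sigma_{ab}=\left(\frac{\det N_\perp}{\det\bar N_\perp}\,\frac{\sqrt{-\bar g}}{\sqrt{-g}}\right)^{1/2}S_{ab}.
\end{equation}
The factorization of $\det N$ then gives the exact identity
\begin{equation}
\tilde m^2\sqrt{-g}\,\det N=\sqrt{-\bar g}\;C\det(\bar g^{ac}\Sigma_{cb}).
\end{equation}

Now split $\pi=\mathcal RQ+\pi_0$, where $Q=\K\pi$ and $\K\pi_0=0$. By eqs.~\eqref{K} and \eqref{lin},
\begin{equation}
\Sigma=AQ+\frac1{2A}(\delta\hat f-A^2\delta g)|_D+(\text{terms of second and higher order}).
\end{equation}
The coefficient of $Q$ is invertible, so iteration expresses $Q$ as a unique formal power series in $(\Sigma,\delta g,\delta\hat f,\pi_0)$. Every term is local in $(t,r)$. This change of variables and its inverse thus preserve compact support of variations, and they map solutions to solutions.

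We have shown the following.

\medskip\noindent
\textbf{(I)} \emph{In the variables $(g,\hat f,\Sigma,\pi_0)$ the action is, to all orders,}
\begin{equation}
S=S_{\rm GR}[g]+S_{\rm GR}[\hat f]+\frac{M_{\rm pl}^2}{A}\int d^4x\sqrt{-\bar g}\;C\det(\bar g^{ac}\Sigma_{cb}).\label{normal}
\end{equation}
\emph{Its equations of motion are $\Sigma=0$ and the Einstein equations for each dynamical metric. It does not depend on $\pi_0$.}
\medskip

The three components of $\Sigma$ are auxiliary because the determinant is a non-degenerate quadratic form on symmetric $2\times2$ matrices. The correspondence with GR works in both directions. Every perturbative solution consists of perturbative solutions of GR, and any such solutions of GR can be joined into one by solving $\Sigma=0$ for $Q$. The conclusion $P=0$ extends by continuity to isolated centers or horizons where $C$ or $dR$ vanishes.

Shifts of $\pi_0$ at fixed $(g,\hat f,\Sigma)$ leave the action invariant off shell. This is the non-linear symmetry anticipated in ref.~\cite{KSYY}. It exists as a formal series and is non-local on the spheres. In particular, the modes without kinetic terms acquire no dynamics at any order, which answers the question raised in ref.~\cite{Bere} within perturbation theory.

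\section{Finite perturbations}

The series of the previous section need not converge, so we now consider exact solutions. Let $U$ be a rectangle on whose closure the background is smooth with $C\neq0$ and $dR\neq0$. Let $(g,f)$ be a smooth solution whose distance from the background in $C^1(U\times S^2)$ is at most $\epsilon$. Norms are taken with $dt^2+dr^2+d\Omega^2$, and the constants $c$ depend only on the background.

In the coordinate frame, eq.~\eqref{P} reads
\begin{equation}
P^{ab}=\sigma^{ab},\qquad P^{Ia}=v^I_b\sigma^{ab},\qquad P^{IJ}=v^I_av^J_b\sigma^{ab}+O(\sigma^2).
\end{equation}
Both $v$ and $\sigma$ are $O(\epsilon)$ in $C^1$. The derivative of the quadratic term is therefore $O(\epsilon|\sigma|)$ at each point. Replacing $\nabla$ by $\bar\nabla$ in eq.~\eqref{bianchi} makes an error of the same size. The angular and $(t,r)$ components of that equation become
\begin{align}
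\hat\nabla_a\sigma^{ab}+v^J_a\partial_J\sigma^{ab}&=O(\epsilon|\sigma|),\label{ang}\\
v^I_b\left(\hat\nabla_a\sigma^{ab}+v^J_a\partial_J\sigma^{ab}\right)-R\,\partial^IR\,\tr\sigma&=O(\epsilon|\sigma|),
\end{align}
where $\tr\sigma=\hat g_{ab}\sigma^{ab}$. Substituting the first equation into the second gives
\begin{equation}
|\tr\sigma|\leq c\,\epsilon|\sigma| .\label{trace}
\end{equation}

Fix a sphere and let $\|\cdot\|$ be the $L^2$ norm on it. By section~4 there is a vector field $\xi$ on the sphere such that $\hat\nabla_{(a}\xi_{b)}$ and $\sigma_{ab}$ have the same trace-free part $\sigma^{\rm TF}$, with $\|\xi\|+\|\hat\nabla\xi\|\leq c\|\sigma\|$. Integration by parts gives
\begin{equation}
\|\sigma^{\rm TF}\|^2=-\int\xi_b\hat\nabla_a\sigma^{ab}-\frac12\int\tr\sigma\,\hat\nabla_a\xi^a
\leq c\|\sigma\|\left(\|v^J\partial_J\sigma\|+\epsilon\|\sigma\|\right).
\end{equation}
For small $\epsilon$, the trace and the last term can be absorbed on the left. This proves our second result.

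\medskip\noindent
\textbf{(II)} \emph{There is an $\epsilon_0>0$ such that every exact solution with $\epsilon\leq\epsilon_0$ satisfies, on every sphere,}
\begin{equation}
\|\sigma\|\leq c\,\max|v|\,\bigl(\|\partial_t\sigma\|+\|\partial_r\sigma\|\bigr),\qquad \max|v|\leq c\,\epsilon .\label{gap}
\end{equation}
\medskip

A non-zero $P$ must therefore vary on a time or length scale of order $\epsilon$ or shorter. We draw three consequences.

First, integrate the square of eq.~\eqref{gap} over $U$ and use the interpolation inequality $\|\sigma\|_{H^1}\leq c_k\|\sigma\|_{L^2}^{1-1/k}\|\sigma\|_{H^k}^{1/k}$ on $U\times S^2$. This gives $\|\sigma\|_{L^2}\leq c_k\epsilon^k\|\sigma\|_{H^k}$. Hence \emph{a solution within $\epsilon$ of the background in $C^k$ obeys the Einstein equations up to}
\begin{equation}
\|P\|_{L^2(U\times S^2)}\leq c_k\,\epsilon^{k+1}.
\end{equation}
No expansion of the solution is assumed here.

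Second, suppose that the distance is $\epsilon$ in $C^2$ and that the planes spanned by $e_a$ are integrable. As $S^2$ is simply connected, the leaves that meet a smaller rectangle are graphs $x^I=y^I+\psi^I(y,\theta,\phi)$ over the whole sphere, with $\psi=O(\epsilon)$ in $C^2$. Take $y^I$ as new coordinates. The surfaces of constant angle do not change, so neither do the planes. The metrics remain $O(\epsilon)$-close to the background in $C^1$, and now $v=0$. By eq.~\eqref{gap}, \emph{the Einstein equations hold exactly on the smaller rectangle for small $\epsilon$.} This covers every nearby axisymmetric solution that is invariant under $\phi\to-\phi$, since then $v_\phi=0$ and $\partial_\phi v_\theta=0$.

Third, \emph{every real-analytic axisymmetric solution with small $\epsilon$ obeys the Einstein equations exactly}, with or without rotation. Otherwise, let $n$ be the lowest order at which $\sigma$ fails to vanish somewhere on the axis $\theta=0$. In an orthonormal polar frame, $\sigma_{ab}=\theta^nb_{ab}(t,r)+O(\theta^{n+1})$. The terms of order $\theta^{n-1}$ in eq.~\eqref{ang} give $b_{12}=0$ and $b_{22}=(n+1)b_{11}$. A non-zero $b_{ab}$ is then definite, which contradicts eq.~\eqref{trace}.

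\section{Rotating backgrounds}

The right-hand side of eq.~\eqref{gap} matters only when the planes are not integrable. We now study backgrounds on which $D$ has this property.

\subsection{The Bianchi identity}

Consider the stationary axisymmetric metrics
\begin{gather}
\bar g=-V^2\vartheta^2+W^2ds^2+q^2d\theta^2+\rho^2\varphi^2,\label{axi}\\
\varphi=d\phi-\varpi(s)\,dt,\qquad \vartheta=dt+w\,\varphi ,
\end{gather}
where $V,W,q,\rho,w$ depend on $(s,\theta)$. The surfaces of constant $(t,s)$ are smooth spheres, and $w=O(\sin^2\theta)$ at the poles. We require $\bar f-A^2\bar g$ to be a non-degenerate quadratic form in $\vartheta$ and $ds$. Then $D$ is spanned by
\begin{equation}
\partial_\theta\qquad\text{and}\qquad Y=\partial_\phi-w(\partial_t+\varpi\partial_\phi).
\end{equation}
It is non-integrable where $\partial_\theta w\neq0$. For later use, note that the map
\begin{equation}
\Phi_T:\quad t\to t+T(s),\qquad \phi\to\phi+\int\varpi T'ds
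\end{equation}
leaves $\varphi$ unchanged and sends $\vartheta$ to $\vartheta+T'ds$.

Define
\begin{equation}
k_1=\partial_s\ln q,\qquad k_2=\partial_s\ln\rho+\varpi'w,\qquad \eta=k_1/k_2 ,
\end{equation}
and assume $k_1,k_2>0$. At fixed $s$ we introduce $z$, $Z$ and $B$ by
\begin{equation}
dz=\frac{\sqrt\eta\,q}{\rho}\,d\theta,\qquad
\partial_\theta\ln Z=(\eta-1)\,\partial_\theta\ln\rho-\tfrac12\partial_\theta\ln\eta,\qquad B=\tfrac12\partial_z\ln Z .\label{Z}
\end{equation}
Smoothness gives $\eta=1+O(\sin^2\theta)$ at the poles. Hence $z$ covers the real line, $Z$ is bounded above and below, and $B$, $w$ and $\rho^2$ are all $O(e^{-2|z|})$.

Use the orthonormal frame $(\partial_\theta/q,\,Y/\rho)$ of $D$. We show in appendix~A that $\sigma$ is a self-stress if and only if $\sigma_{22}=-\eta\,\sigma_{11}$ and
\begin{equation}
\partial_zp_\pm=\mp iYp_\pm-Bp_\mp,\qquad p_\pm=VW\rho^2\sqrt Z\,\bigl(\sqrt\eta\,\sigma_{11}\mp i\sigma_{12}\bigr).\label{ZS}
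\end{equation}
A bounded $\sigma$ corresponds to $p_\pm=O(e^{-2|z|})$. If $w$ has one sign off the axis, the outcome is decided by whether $B$ vanishes.

\subsection{Kerr solutions}

Let $\Lambda_g=\Lambda_f=0$. The Kerr metric has the form \eqref{axi} with $s=r$, $\Delta=r^2-2Mr+a^2$ and
\begin{gather}
q^2=r^2+a^2\cos^2\theta,\qquad \varpi=\frac{a}{r^2+a^2},\qquad \rho=\frac{(r^2+a^2)\sin\theta}{q},\nonumber\\
w=-\frac{a(r^2+a^2)\sin^2\theta}{q^2},\qquad V^2=\frac{\Delta q^2}{(r^2+a^2)^2},\qquad W^2=\frac{q^2}{\Delta}.
\end{gather}
The mass enters only $V$ and $W$. Take $\bar f=A^2\Phi_T^*\tilde g$, where $\tilde g$ is the Kerr metric with the same $a\neq0$ and any mass $\tilde M$. The choice $\tilde M=0$ gives a flat fiducial metric. We work outside both horizons. On $D^\perp$ the matrix $A^{-2}\bar g^{-1}\bar f$ has unit determinant and trace
\begin{equation}
\frac{\Delta}{\tilde\Delta}+\frac{\tilde\Delta}{\Delta}-\frac{\Delta\tilde\Delta\,T'^2}{(r^2+a^2)^2}.
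\end{equation}
Whenever this trace exceeds $-2$ and differs from $2$, we obtain a rank-two solution, with $\bar\gamma/A$ the principal root. The excluded value $2$ corresponds to the Kerr-Schild solutions of ref.~\cite{BF}.

Direct calculation gives $k_1=k_2=r/q^2$, so $\eta=1$ and $B=0$. Expand $p_+=\sum_jp_j(t,z)e^{ij\phi}$ at fixed $r$, and set
\begin{equation}
\zeta=\int_{-\infty}^zw\,dz,\qquad H_j=e^{-j(z-\varpi\zeta)}p_j .
\end{equation}
The coordinate $\zeta$ is monotonic and has a finite range. Equation~\eqref{ZS} becomes $\partial_\zeta H_j=i\partial_tH_j$, so $H_j$ is holomorphic in $t+i\zeta$. It tends to zero, locally uniformly in $t$, as $z\to+\infty$ if $j\geq0$ and as $z\to-\infty$ if $j\leq0$. A holomorphic function that vanishes on a boundary segment is zero by Schwarz reflection. Thus $p_+=0$, and so $\sigma=0$ for real $\sigma$. The criterion of section~3 gives the next result.

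\medskip\noindent
\textbf{(III)} \emph{Smooth perturbations of these Kerr solutions obey the Einstein equations to all orders, on any domain $t_1<t<t_2$, $r_1<r<r_2$ of the exterior.}

\subsection{Unstable solutions near the spherical ones}

Let the physical metric be the static region of
\begin{equation}
\bar g=-Fdt^2+\frac{dr^2}{F}+r^2(d\Theta^2+\sin^2\Theta\,d\phi^2),\qquad F=1-\frac{2M}{r}-\frac{\Lambda_gr^2}{3},
\end{equation}
with $M\geq0$, $\Lambda_g\geq0$ and $r>0$. Let the fiducial metric be
\begin{equation}
\bar f=A^2\Phi_T^*\bar g,\label{iso}
\end{equation}
at first with $s=r$ and $\varpi=0$. In bi-gravity this requires $\Lambda_g=A^2\Lambda_f$. For $0<|FT'|<2$ we have a non-diagonal solution of the class \eqref{sph} with $C\neq0$, and results (I) and (II) apply to it.

We deform this solution in two ways. Fix $s_0$ in the static region and a bump function $\chi$, compactly supported there and equal to one near $s_0$. Redefine $s$ and $\varpi$ by
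\begin{equation}
r=s\left[1+\delta\,\chi(s)\cos^3\Theta\right],\qquad \varpi=\epsilon\,\chi(s)/s_0 ,\label{deform}
\end{equation}
where $\delta$ and $\epsilon$ are small. Choose $\theta$ to be constant along the gradient lines of $s$. The same metric $\bar g$ then takes the form \eqref{axi}, with
\begin{equation}
V^2=F-\varpi^2r^2\sin^2\Theta,\qquad \rho^2=\frac{Fr^2\sin^2\Theta}{V^2},\qquad w=-\frac{\varpi r^2\sin^2\Theta}{V^2}.
\end{equation}
Define $\bar f$ again by eq.~\eqref{iso}, now with the new $s$ and $\varpi$. Then
\begin{equation}
\bar f-A^2\bar g=-A^2V^2T'ds\,(2\vartheta+T'ds)
\end{equation}
has rank two, so we have an exact solution of the same theory. It equals the spherical solution outside a compact shell and tends to it in $C^\infty$ as $\delta,\epsilon\to0$. Only the St\"uckelberg fields have changed.

We next compute $B$ at $s=s_0$. For $\epsilon=0$, $\eta$ is the ratio of the principal curvatures of the surface $s=s_0$ in a static slice. Displace a round sphere by a proper distance $\ell(\Theta)$. To first order, the difference of its principal curvatures becomes $-(\ell''-\cot\Theta\,\ell')/s_0^2$, while their unperturbed value is $\sqrt F/s_0$. Here $\ell=\delta s_0\cos^3\Theta/\sqrt F$. Since $\eta$ and $\rho$ are even in $\epsilon$, we obtain
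\begin{align}
\eta&=1-\frac{6\delta}{F}\cos\Theta\sin^2\Theta+O(\delta^2+\epsilon^2),\\
\partial_\Theta\ln Z&=-\frac{3\delta}{F}\sin^3\Theta+O(\delta^2+\epsilon^2).
\end{align}
Thus $B$ is not identically zero when $0<\epsilon^2\ll|\delta|\ll1$, for instance when $\delta=\epsilon$ is small.

For fields proportional to $e^{-i\omega t+2i\phi}$, eq.~\eqref{ZS} is an eigenvalue problem for $\omega$. We prove in appendix~B that it has eigenvalues with arbitrarily large ${\rm Im}\,\omega$ whenever $B\not\equiv0$ and $w$ has one sign. In appendix~C we extend each eigenfunction with sufficiently large ${\rm Im}\,\omega$ to a smooth solution of all the linearized field equations. Together these steps give our last result.

\medskip\noindent
\textbf{(IV)} \emph{Every $C^\infty$ neighborhood of the spherical solution \eqref{iso} contains exact stationary solutions with the following property. For every $b>0$, the linearized field equations have a smooth solution for which $\delta(G[g]+\Lambda_gg)=-\tilde m^2\delta P$ is supported in a compact shell and grows at least as fast as $e^{bt}$.}
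\medskip

The tensor $\delta P$ is gauge invariant, because $P$ vanishes on the background. The perturbation of the physical metric is the retarded field of this localized source, so the growth is not fed through a boundary. The result holds in bi-gravity and in massive gravity. It includes the case $M=\Lambda_g=0$, where the fiducial metric is flat.

Appendix~B also shows that all the eigenfrequencies satisfy $|\omega|\geq c/(|\epsilon|s_0)$. They leave every bounded set as the deformation is removed, which is why (I) and (IV) are compatible. At fixed $\delta$ there are unstable eigenvalues for which $\epsilon\,\omega$ has a finite non-zero limit as $\epsilon\to0$. The tilt of $D$ relative to the spheres of constant $(t,s)$ is $O(\epsilon)$. These linear modes therefore attain the frequency scale in eq.~\eqref{gap}.

\section{Conclusions and discussion}

We have examined how far massive gravity and bi-gravity with $\beta_2^2=\beta_1\beta_3$ agree with GR near their non-diagonal solutions. Around spherical backgrounds the perturbative agreement is complete. The action takes the form \eqref{normal} to all orders, and the additional gauge symmetry survives to all orders. Perturbations of the Kerr solutions of section~6.2 also obey the Einstein equations to all orders.

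For exact solutions near a spherical background, eq.~\eqref{gap} confines any departure from GR to high frequencies. It vanishes altogether for the integrable and the analytic axisymmetric solutions of section~5. At high frequencies the agreement can fail. A small twist and a small change of shape of the St\"uckelberg configuration produce non-Einstein modes with unbounded growth rates. The backgrounds \eqref{iso} are thus non-linearly unstable in the sense of ref.~\cite{DGM}, although they match GR at every order. Agreement of the perturbation equations is not enough to establish stability in these theories.

Our analysis has limits. Result (IV) concerns linear perturbations of nearby exact solutions, and we have not shown that the growing modes extend to solutions of the non-linear equations. Whether exact non-Einstein solutions exist arbitrarily close to a spherical background remains open. We have constructed the instability only when $\bar f/A^2$ is isometric to $\bar g$. Results (I) and (II) also cover unequal masses and cosmologies with matter, but (IV) does not. Finally, the treatment is classical. For very small deformations the unstable frequencies exceed any fixed cutoff of the effective theory.

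\appendix

\section{Bianchi identity on rotating backgrounds}

Write $\xi^s=ds(\xi)$, $\xi^\theta=d\theta(\xi)$ and $\xi^\varphi=\varphi(\xi)$. The first two terms of eq.~\eqref{axi} annihilate $D$ and do not contribute to $\K$. On $D$ we have $ds=0$ and $dt=-w\varphi$. Since $d\varphi=-\varpi'ds\wedge dt$, it follows that $\Lie_\xi\varphi=d\xi^\varphi+\varpi'w\,\xi^s\varphi$ there. In the orthonormal frame,
\begin{align}
(\K\xi)_{11}&=q^{-1}\partial_\theta(q\xi^\theta)+k_1\xi^s,\nonumber\\
(\K\xi)_{22}&=Y\xi^\varphi+\xi^\theta\partial_\theta\ln\rho+k_2\xi^s,\label{Kaxi}\\
2(\K\xi)_{12}&=(q/\rho)\,Y\xi^\theta+(\rho/q)\,\partial_\theta\xi^\varphi .\nonumber
\end{align}
The fourth component $\vartheta(\xi)$ drops out, and no $s$-derivative of $\xi$ appears.

Let $\tau_{ab}=\sqrt{-\bar g}\,\sigma_{ab}=VWq\rho\,\sigma_{ab}$. The vector $Y$ preserves the coordinate volume and annihilates functions of $(s,\theta)$. Varying $\xi^s$, $\xi^\theta$ and $\xi^\varphi$ in eq.~\eqref{weak} gives
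\begin{gather}
k_1\tau_{11}+k_2\tau_{22}=0,\\
\partial_\theta(\tau_{11}/q)-(\tau_{22}/q)\,\partial_\theta\ln\rho+\rho^{-1}Y\tau_{12}=0,\\
\partial_\theta(\rho\tau_{12}/q)+Y\tau_{22}=0 .
\end{gather}
The first equation says that $\tau_{22}=-\eta\tau_{11}$. Set $x=\rho\tau_{12}/q$ and $y=Z\rho\sqrt\eta\,\tau_{11}/q$. By eq.~\eqref{Z}, $\partial_\theta\ln(Z\rho\sqrt\eta)=\eta\,\partial_\theta\ln\rho$, so the other two equations become
\begin{equation}
\partial_zy=-Z\,Yx,\qquad \partial_zx=Z^{-1}Yy .
\end{equation}
With $p_\pm=Z^{-1/2}y\mp iZ^{1/2}x$, these are eq.~\eqref{ZS}.

\section{Unstable frequencies}

Fix $s$. Assume that $w$ is non-zero and of one sign off the axis, and that $B\not\equiv0$. For the dependence $e^{-i\omega t+2i\phi}$, eq.~\eqref{ZS} reads
\begin{equation}
\partial_zp_\pm=\pm\mu\,p_\pm-Bp_\mp,\qquad \mu=2+\lambda|w|,\qquad \lambda=(\omega-2\varpi)\,{\rm sgn}\,w .
\end{equation}
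Both $B$ and $w$ are integrable in $z$. At each end there is therefore a basis of solutions asymptotic to $e^{2z}(1,0)$ and $e^{-2z}(0,1)$~\cite{CL}. Only the decaying one gives a bounded $\sigma$.

Write the solution that decays at $z=-\infty$ as $(p_+,p_-)=(u_1,u_2)\exp\int_0^z\mu$. Then
\begin{equation}
u_1'=-Bu_2,\qquad u_2'=-2\mu u_2-Bu_1,\qquad (u_1,u_2)\to(1,0)\quad\text{as }z\to-\infty .\label{u}
\end{equation}
The eigenvalues are the zeros of $\J(\lambda)=u_1(+\infty)$. Iteration of eq.~\eqref{u} gives
\begin{equation}
\J=1+\sum_{n\geq1}\int_{z_1<\dots<z_{2n}}\prod_{i=1}^{2n}B(z_i)\,dz_i\;\prod_{i=1}^n\exp\left(-2\int_{z_{2i-1}}^{z_{2i}}\mu\,dz\right).
\end{equation}
The intervals in the exponents are disjoint. With $\|\cdot\|_1$ the $L^1$ norm in $z$, we obtain
\begin{equation}
|\J(\lambda)-1|\leq\bigl(\cosh\|B\|_1-1\bigr)\exp\bigl(2\|w\|_1\max\{0,-{\rm Re}\,\lambda\}\bigr).\label{bound}
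\end{equation}
So $\J$ is entire, of exponential type, and bounded on the imaginary axis. It is real for real $\lambda$, and it tends to $1$ as $\lambda\to+\infty$ by dominated convergence.

Equation~\eqref{u} also gives $(u_1^2-u_2^2)'=4\mu u_2^2$, and $u_2\to0$ at both ends. Hence
\begin{equation}
\J(0)^2=1+8\int u_2^2\,dz .\label{J0}
\end{equation}
In particular $\J(0)\neq0$ for any $B$ and $w$. Under our assumption $B\not\equiv0$ we have $u_2\not\equiv0$, so $\J(0)^2>1$.

If $\J$ had no zeros, Hadamard's factorization theorem would give $\J=\J(0)e^{b\lambda}$. This is incompatible with $\J(+\infty)=1$ and $\J(0)^2>1$. So $\J$ has zeros $\lambda_n$, and the same theorem gives, for real $y$,
\begin{equation}
\J(iy)\J(-iy)=\J(0)^2\prod_n\left(1+\frac{y^2}{\lambda_n^2}\right).
\end{equation}
Each factor diverges in modulus as $y\to\infty$. A factor with $|{\rm Re}\,\lambda_n|\geq|{\rm Im}\,\lambda_n|$ has modulus at least one for every $y$. If all but finitely many zeros were of this kind, the product would be unbounded, contrary to eq.~\eqref{bound}.

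Thus infinitely many zeros satisfy $|{\rm Im}\,\lambda_n|>|{\rm Re}\,\lambda_n|$. They tend to infinity and occur in conjugate pairs, so ${\rm Im}\,\omega$ is unbounded above. The corresponding $\sigma$ is bounded, so it solves the equations weakly across the two poles. It is smooth there because the system is elliptic, as we verify in appendix~C.

For the family \eqref{deform}, $\|w\|_1=O(\epsilon s_0)$ and $\|B\|_1$ is small. Equation~\eqref{bound} then excludes zeros with $|\lambda|<c/(|\epsilon|s_0)$. Now fix a small $\delta\neq0$ and let $\epsilon\to0^+$. Both $w/\epsilon$ and $B$ converge, and $\J(\lambda/\epsilon)$ converges locally uniformly to a function of the type just studied. By Hurwitz's theorem, each non-real zero of the limit gives a family of eigenvalues along which $\epsilon\lambda$ converges to that zero.

\section{Completion of the unstable modes}

We work on the deformed background of section~6.3, with complex fields of azimuthal number two. Real parts are taken at the end.

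\paragraph{The operators on a sphere.}
At fixed $s$ and frequency $\omega$, identify $D$ with the tangent bundle of the sphere by $Y\leftrightarrow\partial_\phi$. Let $\nabla'$ be the connection of $q^2d\theta^2+\rho^2d\phi^2$ and let $k={\rm diag}(k_1,k_2)$. Equation~\eqref{Kaxi} becomes
\begin{equation}
(\K\xi)_{ab}=\nabla'_{(a}\xi_{b)}+i(\omega-2\varpi)\,w\,\partial_{(a}\phi\;\xi_{b)}+\xi^sk_{ab},
\end{equation}
whose coefficients are smooth on the sphere. Let $L_{s,\omega}$ map $\xi_a$ to this tensor modulo multiples of $k$. Let $L'_{s,\omega}$ map a tensor $\sigma$ with $k_{ab}\sigma^{ab}=0$ to the components of its divergence along $D$. By eq.~\eqref{weak}, $-L'_{s,\omega}$ is the adjoint of $L_{s,\bar\omega}$.

For a real covector $n\neq0$, the product $n_{(a}\xi_{b)}$ is a multiple of the definite tensor $k$ only if $\xi=0$. Both operators are therefore elliptic. Deform $L$ through axisymmetric elliptic operators to the conformal Killing operator of the round sphere. The latter is bijective at azimuthal number two, so $L$ and $L'$ have index zero in this sector. They are invertible at $\omega=2\varpi$ by eq.~\eqref{J0}. By the analytic Fredholm theorem, their inverses are meromorphic in $\omega$ for every $s$. The poles of $(L')^{-1}$ are given by the zeros of $\J$.

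\paragraph{A smooth self-stress.}
Let $\omega_0$ be an eigenvalue at $s_0$, and let $\Gamma$ be a small circle that separates it from all the others. Choose a smooth $\psi$ outside the range of $L'_{s_0,\omega_0}$. Choose a bump function $\chi_1(s)$ with $\chi_1(s_0)=1$, so narrow that $L'_{s,\omega}$ is invertible on its support for all $\omega\in\Gamma$. Set
\begin{equation}
\sigma=\chi_1(s)\oint_\Gamma e^{-i\omega t}\,(L'_{s,\omega})^{-1}\psi\,d\omega .\label{sigma}
\end{equation}
This tensor is smooth. It is conserved because $\oint e^{-i\omega t}\psi\,d\omega=0$. At $s_0$ the integrand has a pole by the choice of $\psi$, so there $\sigma$ equals $e^{-i\omega_0t}$ times a non-zero polynomial in $t$.

\paragraph{The metric perturbations.}
We solve the linearization of eq.~\eqref{eomg} with $\delta P=\sigma$. In Lorenz gauge, the trace-reversed perturbation $\bar h$ must satisfy
\begin{equation}
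\bar\Box\bar h_{\mu\nu}+2\bar R_{\mu\alpha\nu\beta}\bar h^{\alpha\beta}=2\tilde m^2\sigma_{\mu\nu}.\label{wave}
\end{equation}
The divergence of this equation is $(\bar\Box+\Lambda_g)\bar\nabla^\mu\bar h_{\mu\nu}=0$.

The static region, with the center included if $M=0$, is globally hyperbolic. After multiplication by $F$, both equations are wave equations for the optical metric $\bar g/F$, with bounded lower-order coefficients in a static orthonormal frame. The standard energy estimate bounds the growth of their free solutions by $e^{\omega_*t}$ for some $\omega_*$.

Choose $\omega_0$ so that ${\rm Im}\,\omega>\omega_*$ on $\Gamma$. The source then decays into the past fast enough for the retarded solution of eq.~\eqref{wave} to converge. Its divergence is the retarded solution with zero source, so the gauge condition holds. By stationarity, the resulting perturbation $h_g$ has the form $\oint_\Gamma e^{-i\omega t}\hat h_g(\omega)\,d\omega$. Each $\hat h_g(\omega)$ is smooth by elliptic regularity.

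In bi-gravity, the source in the linearization of eq.~\eqref{eomf} is $\tilde m^2\sigma^\mu{}_\nu/(\kappa^2\det\bar\gamma)$. It is conserved with respect to $\bar f$, by eqs.~\eqref{K} and \eqref{weak} and the relation $\sqrt{-\bar f}=\sqrt{-\bar g}\det\bar\gamma$. The map $\Phi_T$ commutes with $\partial_t$ and $\partial_\phi$, so the same construction gives a solution $h_f$ of the same form. In massive gravity we set $h_f=0$.

\paragraph{The St\"uckelberg fields.}
Put $\delta g=h_g$ and $\delta f=h_f+\Lie_\xi\bar f$. The Lie derivative does not affect the linearized Einstein operator of $\bar f$. It remains to ensure that the $\delta P$ computed from these perturbations is indeed $\sigma$. By eq.~\eqref{lin}, the condition is
\begin{equation}
\K\xi=\frac{\tilde m^2}{AC}\adj\sigma-\frac{1}{2A^2}(h_f-A^2h_g)|_D\equiv\oint_\Gamma e^{-i\omega t}\hat Q(\omega)\,d\omega .\label{last}
\end{equation}

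Near any value of $s$, choose a circle $\Gamma'$ that surrounds $\Gamma$ and avoids the poles of $L^{-1}_{s,\omega'}$. On $\Gamma'$ the operator $\K$ has a right inverse $\K^{-1}_{s,\omega'}$, obtained by inverting $L$ and then solving algebraically for $\xi^s$. By Cauchy's formula,
\begin{equation}
\xi=\frac1{2\pi i}\oint_{\Gamma'}d\omega'\,e^{-i\omega't}\,\K^{-1}_{s,\omega'}\oint_\Gamma\frac{\hat Q(\omega)}{\omega'-\omega}\,d\omega
\end{equation}
solves eq.~\eqref{last}. Since $\K$ contains no $s$-derivatives, a partition of unity in $s$ joins these local solutions into a global one.

All the linearized equations now hold, and $\delta P$ is given by eq.~\eqref{sigma}. Its real part has half the squared norm of $\sigma$ on each sphere, and at $s_0$ it grows at least as fast as $e^{t\,{\rm Im}\,\omega_0}$. Since ${\rm Im}\,\omega_0$ can be arbitrarily large, this completes the proof of (IV).

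\end{document}
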